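\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\large\bf Linearizable systems of $n$-wave type equations\\
with arbitrary group velocities in any dimension}

\vskip 12pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A system of $n$-wave type equations with quadratic nonlinearity is constructed
for any space dimension and any prescribed group velocities. Together with its
supplemented relations, it is proved to be equivalent to a linear system. All
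localized solutions are found, the Cauchy problem is solved for Hermitian wave
amplitudes of arbitrary shape and size, and an exact blow-up criterion is given.
The relations cannot be dropped: without them, no local near-identity
substitution linearizes the system. These results extend the five-dimensional
system of Zenchuk and correct the count of its solution space.
\end{abstract}

\section{Introduction}

The resonant interaction of wave packets is described by the $n$-wave equation
\begin{equation}\label{Nw}
L_{\alpha\beta}v_{\alpha\beta}+\sum_{\gamma\ne\alpha,\beta}
a_{\alpha\gamma\beta}\,v_{\alpha\gamma}v_{\gamma\beta}=0,\qquad
L_{\alpha\beta}=\partial_t+c_{\alpha\beta}\cdot\nabla,\qquad \alpha\ne\beta.
\end{equation}
Here $v(t,x)$ is an $N\times N$ matrix, $N\ge3$, $x\in\R^d$, and
$c_{\alpha\beta}=c_{\beta\alpha}\in\R^d$ are the group velocities. For $d\le2$
and special coefficients, eq.~(\ref{Nw}) is integrable by the inverse scattering
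transform method (ISTM) \cite{ZMNP,K1,K2}. Several higher dimensional versions
have been derived by dressing methods \cite{ZS,Z10,Z14,Z15}, but their available
solution spaces are either known to be incomplete or not proved to be complete.
Among the linearizable equations \cite{Calogero}, there are multidimensional
first order systems with constraints, solved by the matrix Hopf--Cole
substitution (\cite{Santini}, see also Sec.~2.2 of \cite{Z10}). In those systems
the velocity of a matrix element depends on only one of its indices, so they
lack the structure of eq.~(\ref{Nw}).

The closest earlier result is the linearizable system of Zenchuk \cite{Z17}.
We study the following extension of it:
\begin{equation}\label{main}
L_{\alpha\beta}v^{(ij)}_{\alpha\beta}
+\sum_{k=1}^D\sum_{\gamma\ne\alpha,\beta}a^{(k)}_{\alpha\gamma\beta}
\Big(v^{(ik)}_{\alpha\gamma}v^{(0j)}_{\gamma\beta}
+v^{(i0)}_{\alpha\gamma}v^{(kj)}_{\gamma\beta}\Big)=0,
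\end{equation}
where $i,j=0,\dots,D$, $\alpha\ne\beta$, the $v^{(ij)}$ are complex $N\times N$
matrices, and $a^{(k)}_{\alpha\gamma\beta}=a^{(k)}_{\beta\gamma\alpha}$ are real
constants. It admits the Hermitian reduction $(v^{(ij)})^+=v^{(ji)}$.

The form of the nonlinearity, the linearizing substitution and the idea of
supplemented relations are taken from \cite{Z17}. That paper treats $D=2$ and
indicates the case $D>2$. The space dimension there is $d=2D$, which excludes
$d=3$. The $DN(N-1)$ velocity components depend on $D(D+1)N$ parameters, so they
are special when $N>D+2$. Complete integrability is inferred there from a count
of arbitrary functions, and the Cauchy problem is not considered.

We obtain the following results.
\begin{enumerate}
\item Suitable coefficients $a^{(k)}_{\alpha\gamma\beta}$ exist for {\it every}
$d$, {\it every} $N$ and {\it every} set of group velocities
(Theorem~\ref{T1}). For generic velocities in $3+1$ dimensions and $N\ge4$ one
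can take $D=N-2$.
\item System (\ref{main}) with its supplemented relations is equivalent to a
linear system (Theorem~\ref{T2}). Every localized solution is given by an
explicit formula, and the Hermitian amplitudes $v^{(00)}_{\alpha\beta}$ can be
prescribed freely at $t=0$ (Theorem~\ref{T3}). Resolving the relations gives a
determined, completely linearizable system for a single matrix field
(Corollary~\ref{C1}).
\item The lifespan of a solution is found exactly (Theorem~\ref{T3}), and a
condition for global existence is given with the best constant
(Theorem~\ref{T4}).
\item No local near-identity substitution linearizes system (\ref{main}) on all
data. Under a nondegeneracy condition, our class of data cannot be enlarged at
all (Theorem~\ref{T5}).
\end{enumerate}
Items 2 and 4 also apply to the system of \cite{Z17}. They show that the formula
of that paper carries $N(N-1)$ arbitrary functions of $2D$ variables rather than
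$(D+1)^2N(N-1)$. Thus it gives the general solution only when the supplemented
relations are counted as a part of the system.

In Sec.~\ref{S2} we construct the coefficients and derive a matrix identity on
which the linearization rests. The supplemented relations are solved in
Sec.~\ref{S3}. Sec.~\ref{S4} describes the solution space and ends with
particular solutions having an arbitrarily high isolated peak. Conclusions are
collected in Sec.~\ref{S5}.

\section{Linearization method}
\label{S2}

\subsection{Derivation of coefficients for given group velocities}
\label{S21}

Let $X$ be an auxiliary real vector space of dimension $2D+1$, equipped with
linear maps
\[
\tau:X\to\R,\qquad \pi:X\to\R^d,\qquad
y_\alpha=(y^{(1)}_\alpha,\dots,y^{(D)}_\alpha):X\to\R^D,
\]
where $\alpha=1,\dots,N$. We call these data a {\it frame} if
$(\tau,y_\alpha,y_\beta)$ is a coordinate system on $X$ for each
$\alpha\ne\beta$. Let $e_{\alpha\beta}=e_{\beta\alpha}$, $e^{(k)}_{\alpha\beta}$
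and $e^{(k)}_{\beta\alpha}$ be the basis vectors dual to the coordinates $\tau$,
$y^{(k)}_\alpha$ and $y^{(k)}_\beta$ respectively. Put $K_\alpha=\ker y_\alpha$,
so that $K_\alpha\cap K_\beta=\R e_{\alpha\beta}$.

With each $\xi\in X$ we associate the derivative
$\partial_\xi=\tau(\xi)\partial_t+\pi(\xi)\cdot\nabla$ in the physical
space-time. The frame defines system (\ref{main}) through
\begin{equation}\label{coef}
c_{\alpha\beta}=\pi(e_{\alpha\beta}),\qquad
a^{(k)}_{\alpha\gamma\beta}=y^{(k)}_\gamma(e_{\alpha\beta}).
\end{equation}
We also need the space derivatives
$M^{(k)}_{\alpha\beta}=\pi(e^{(k)}_{\alpha\beta})\cdot\nabla$, $k=1,\dots,D$, and
we set $M^{(0)}_{\alpha\beta}=1$. Expanding $\xi$ in the dual basis gives
\begin{equation}\label{split}
\partial_\xi=\tau(\xi)L_{\alpha\beta}+\sum_{k=1}^D
\Big(y^{(k)}_\alpha(\xi)M^{(k)}_{\alpha\beta}
+y^{(k)}_\beta(\xi)M^{(k)}_{\beta\alpha}\Big).
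\end{equation}
Writing (\ref{split}) for the pair $\gamma,\beta$ and $\xi=e_{\alpha\beta}$, we
obtain, for distinct $\alpha,\beta,\gamma$,
\begin{equation}\label{LM}
L_{\alpha\beta}-L_{\gamma\beta}
=\sum_{k=1}^Da^{(k)}_{\alpha\gamma\beta}M^{(k)}_{\gamma\beta}.
\end{equation}
In particular, if $c_{\alpha\beta}\ne c_{\gamma\beta}$, then the
$a^{(k)}_{\alpha\gamma\beta}$ are not all zero, and the three waves are indeed
coupled.

The system of \cite{Z17} is the case where $X$ is the space-time itself. In the
notation of that paper, $\tau=t_1$, $\pi=(t_2,t_3,x_1,x_2)$ and
$y^{(k)}_\alpha=x_k+\sum_mA^{(mk)}_\alpha t_m$. The frame condition says that the
coefficient $Z^{(1)}_{\alpha\beta}$ of $\partial_{t_1}$ is nonzero. One gets
(\ref{main}) on dividing by this coefficient and reversing the sign of $v^{(ij)}$
for $j\ge1$. For the Hermitian version given there, one instead multiplies
$v^{(ij)}$ by $\epsilon_i\bar\epsilon_j$, where $\epsilon_0=1$ and
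$\epsilon_k=\sqrt{-1}$ for $k\ge1$.

We allow $X$ to be larger than the space-time, which amounts to a dimensional
reduction. This removes all restrictions on the velocities.

\begin{theorem}\label{T1}
Let $c_{\alpha\beta}=c_{\beta\alpha}\in\R^d$ be arbitrary. Let $r$ be the
minimum, over $\alpha\ne\beta$, of the rank of the $2N-4$ vectors
$c_{\alpha\gamma}-c_{\alpha\beta}$, $c_{\beta\gamma}-c_{\alpha\beta}$
$(\gamma\ne\alpha,\beta)$. Then a frame with these velocities exists for every
integer
\[
D\ge N-2+\frac{d-r}{2}.
\]
Thus $D=N-2+\lceil d/2\rceil$ is always possible, and
$D=\max(N-2,\lceil d/2\rceil)$ is possible for generic velocities.
\end{theorem}

\begin{proof}
We have $D\ge N-2$ and $2D-d\ge2N-4-r\ge0$. Take
$X=\R\times\R^d\times\R^{2D-d}$, and let $\tau$, $\pi$ be the first two
projections. Put $e_{\alpha\beta}=(1,c_{\alpha\beta},z_{\alpha\beta})$ with
unknown $z_{\alpha\beta}=z_{\beta\alpha}$. For each $\alpha$, introduce also
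$D+2-N$ unknown vectors $g_{\alpha l}\in X$. Let $\Delta_{\alpha\beta}$ be the
determinant of the $2D+1$ vectors
\[
e_{\alpha\beta},\qquad e_{\alpha\gamma},\ e_{\beta\gamma}\ \
(\gamma\ne\alpha,\beta),\qquad g_{\alpha l},\ g_{\beta l}.
\]
It is a polynomial in $z$ and $g$, and we claim that it is not identically zero.

Subtract $e_{\alpha\beta}$ from the next $2N-4$ columns. Their $\tau$-components
become zero, and their $\pi$-components have rank at least $r$. The remaining
$2D-d\ge2N-4-r$ rows are free, so the rank of these columns can be raised to
$2N-4$. The vectors $g$ can then be chosen to complete a basis. This proves the
claim.

Choose real $z$, $g$ at which the product of all $\Delta_{\alpha\beta}$ is
nonzero. Let $K_\alpha$ be the span of all $e_{\alpha\gamma}$ and
$g_{\alpha l}$. Then $\dim K_\alpha=D+1$ and $K_\alpha+K_\beta=X$, whence
$K_\alpha\cap K_\beta=\R e_{\alpha\beta}$. Take for $y_\alpha$ any linear map
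$X\to\R^D$ with kernel $K_\alpha$. Since $\tau(e_{\alpha\beta})=1$, no nonzero
vector is annihilated by $\tau$, $y_\alpha$ and $y_\beta$. Hence we have a frame,
and $\pi(e_{\alpha\beta})=c_{\alpha\beta}$. Finally, $r=\min(d,2N-4)$ for generic
velocities.
\end{proof}

As an example in $3+1$ dimensions, take $N=4$ and six waves running along the
coordinate axes:
\[
c_{12}=-c_{34}=(1,0,0),\quad c_{13}=-c_{24}=(0,1,0),\quad
c_{14}=-c_{23}=(0,0,1).
\]
Let $X$ be spanned by six vectors $e_{\alpha\beta}$ subject to the single
relation $e_{12}+e_{34}+e_{13}+e_{24}=2(e_{14}+e_{23})$. It is compatible with
$\tau(e_{\alpha\beta})=1$ and $\pi(e_{\alpha\beta})=c_{\alpha\beta}$. Any five of
these vectors are independent, so we get a frame with $D=2$. One can take
\begin{equation}\label{ex}
\big(a^{(1)}_{\alpha\gamma\beta},a^{(2)}_{\alpha\gamma\beta}\big)
=(2,0),\quad(0,2),\quad(1,1)\qquad(\gamma\ne\alpha,\beta)
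\end{equation}
for $c_{\alpha\beta}$ parallel to the first, second and third axis respectively.

\subsection{Derivation of basic identity}

We collect $N\times N$ blocks into the matrices $V=(v^{(ij)})$ and
$W=(w^{(ij)})$, and single out the block $\Phi=w^{(00)}$. The linearizing
substitution reads
\begin{equation}\label{S}
W=\begin{pmatrix}\Phi&B\\C&E\end{pmatrix},\qquad
V=S(W)=\begin{pmatrix}-G&GB\\CG&E-CGB\end{pmatrix},\qquad G=\Phi^{-1}.
\end{equation}
This is the substitution of \cite{Z17}, with the identity matrix $I$ added to
$w^{(00)}$ and subtracted from $v^{(00)}$. Up to signs, it is the principal pivot
transform of linear algebra \cite{Ts}. The blocks $\Phi,B,C,E$ are recovered from
$V$ one after another. Hence $S$ is a bijection on the set of matrices with
invertible $(00)$-block. Moreover, $V$ is Hermitian if and only if $W$ is.

For $\xi\in X$, let $Y^{(k)}=\diag(y^{(k)}_1(\xi),\dots,y^{(k)}_N(\xi))$, and let
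$Y=(Y^{(1)},\dots,Y^{(D)})$ be the block row of these matrices. Define
\begin{gather}
\cN_\xi=\partial_\xi V+VJ_\xi V,\qquad
J_\xi=\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix},\label{Ndef}\\
\cR_\xi=\partial_\xi W-\begin{pmatrix}YC+BY^T&YE\\EY^T&0\end{pmatrix}.
\label{Rdef}
\end{gather}
The first expression is quadratic in $V$, while the second is linear in $W$.

\begin{lemma}\label{L1}
For any smooth $W$ with $\det\Phi\ne0$ and $V=S(W)$,
\begin{equation}\label{id}
\cN_\xi=P\,\cR_\xi\,Q,\qquad
P=\begin{pmatrix}G&0\\-CG&I\end{pmatrix},\qquad
Q=\begin{pmatrix}G&-GB\\0&I\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating (\ref{S}) and using $\partial_\xi G=-G(\partial_\xi\Phi)G$, we
get $\partial_\xi V=P(\partial_\xi W)Q$. Next, $V$ has two factorizations,
\[
V=P\begin{pmatrix}-I&B\\0&E\end{pmatrix}
=\begin{pmatrix}-I&0\\C&E\end{pmatrix}Q .
\]
Use the first one for the left factor in $VJ_\xi V$ and the second one for the
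right factor. It remains to note that
\[
\begin{pmatrix}-I&B\\0&E\end{pmatrix}J_\xi
\begin{pmatrix}-I&0\\C&E\end{pmatrix}
=-\begin{pmatrix}YC+BY^T&YE\\EY^T&0\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Supplemented relations and equivalent linear system}
\label{S3}

Put $K^{(0)}_\alpha=X$ and $K^{(i)}_\alpha=K_\alpha$ for $i\ge1$. By the
{\it complete system} we mean the equations
\begin{equation}\label{full}
\big(\cN^{(ij)}_\xi\big)_{\alpha\beta}=0\quad\mbox{for all }
\xi\in K^{(i)}_\alpha\cap K^{(j)}_\beta,
\end{equation}
where $i,j=0,\dots,D$ and $\alpha,\beta=1,\dots,N$. They are linear in $\xi$, so
only finitely many of them are independent. For $\alpha\ne\beta$ and
$\xi=e_{\alpha\beta}$ they are exactly system (\ref{main}), because
$y_\alpha(e_{\alpha\beta})=y_\beta(e_{\alpha\beta})=0$. The other equations are
the {\it supplemented relations}. In the setting of \cite{Z17}, the cases
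$i=j=0$, $j=0$ and $i=0$ are the three families found there. We have added the
diagonal equations with $i,j\ge1$.

We now show that the complete system is linear in the variables $W$.

\begin{theorem}\label{T2}
Let $W$ be smooth with $\det\Phi\ne0$ in an open set. Then $V=S(W)$ solves
(\ref{full}) there if and only if the off-diagonal elements of $W$ satisfy
\begin{equation}\label{lin1}
L_{\alpha\beta}\Phi_{\alpha\beta}=0,\qquad
w^{(ij)}_{\alpha\beta}=M^{(i)}_{\alpha\beta}M^{(j)}_{\beta\alpha}
\Phi_{\alpha\beta},\qquad\alpha\ne\beta,
\end{equation}
and the diagonal elements satisfy
\begin{equation}\label{lin2}
\begin{aligned}
\partial_\xi\Phi_{\alpha\alpha}&=\sum_{k=1}^Dy^{(k)}_\alpha(\xi)
\big(w^{(k0)}_{\alpha\alpha}+w^{(0k)}_{\alpha\alpha}\big),&&\xi\in X,\\
\partial_\xi w^{(ij)}_{\alpha\alpha}&=0,&&\xi\in K_\alpha .
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
1. {\it One may replace $\cN$ by $\cR$ in (\ref{full}).} By (\ref{id}),
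$\cN^{(00)}_\xi=G\cR^{(00)}_\xi G$, so these two blocks vanish together. When
they vanish, (\ref{id}) gives, for $i,j\ge1$,
\begin{gather*}
\cN^{(i0)}_\xi=\cR^{(i0)}_\xi G,\qquad \cN^{(0j)}_\xi=G\cR^{(0j)}_\xi,\\
\cN^{(ij)}_\xi=\cR^{(ij)}_\xi-\cR^{(i0)}_\xi Gw^{(0j)}-w^{(i0)}G\cR^{(0j)}_\xi .
\end{gather*}
For $\xi\in K_\alpha$, eq.~(\ref{full}) requires the whole $\alpha$th row of
$\cN^{(i0)}_\xi$ to vanish. This is equivalent to the vanishing of the same row
of $\cR^{(i0)}_\xi$. Likewise, for $\xi\in K_\beta$, the $\beta$th columns of
$\cN^{(0j)}_\xi$ and $\cR^{(0j)}_\xi$ vanish together. When these rows and
columns vanish, the $(\alpha,\beta)$-elements of $\cN^{(ij)}_\xi$ and
$\cR^{(ij)}_\xi$ coincide for $\xi\in K_\alpha\cap K_\beta$. Hence (\ref{full})
is equivalent to
\begin{equation}\label{Rcomp}
\partial_\xi w^{(ij)}_{\alpha\beta}
=\delta_{i0}\sum_{k=1}^Dy^{(k)}_\alpha(\xi)w^{(kj)}_{\alpha\beta}
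+\delta_{j0}\sum_{k=1}^Dy^{(k)}_\beta(\xi)w^{(ik)}_{\alpha\beta},\quad
\xi\in K^{(i)}_\alpha\cap K^{(j)}_\beta .
\end{equation}
For $\alpha=\beta$ this is (\ref{lin2}). Let now $\alpha\ne\beta$.

2. {\it Eq.~(\ref{Rcomp}) implies (\ref{lin1}).} Take $i=j=0$ and, in turn,
$\xi=e_{\alpha\beta}$, $e^{(k)}_{\alpha\beta}$, $e^{(k)}_{\beta\alpha}$. This
gives
\[
L_{\alpha\beta}\Phi_{\alpha\beta}=0,\qquad
w^{(k0)}_{\alpha\beta}=M^{(k)}_{\alpha\beta}\Phi_{\alpha\beta},\qquad
w^{(0k)}_{\alpha\beta}=M^{(k)}_{\beta\alpha}\Phi_{\alpha\beta}.
\]
Then take $i\ge1$, $j=0$ and $\xi=e^{(k)}_{\beta\alpha}\in K_\alpha$. This gives
$w^{(ik)}_{\alpha\beta}=M^{(k)}_{\beta\alpha}w^{(i0)}_{\alpha\beta}$.

3. {\it Eq.~(\ref{lin1}) implies (\ref{Rcomp}).} All our operators commute, so
$L_{\alpha\beta}w^{(ij)}_{\alpha\beta}=0$. By (\ref{split}),
\[
\partial_\xi w^{(ij)}_{\alpha\beta}
=\sum_ky^{(k)}_\alpha(\xi)M^{(k)}_{\alpha\beta}w^{(ij)}_{\alpha\beta}
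+\sum_ky^{(k)}_\beta(\xi)M^{(k)}_{\beta\alpha}w^{(ij)}_{\alpha\beta}.
\]
If $i\ge1$, then $\xi\in K_\alpha$ and the first sum is zero. If $i=0$, this sum
equals $\sum_ky^{(k)}_\alpha(\xi)w^{(kj)}_{\alpha\beta}$. The second sum is
treated in the same way.
\end{proof}

Thus the off-diagonal elements of all $w^{(ij)}$ are derivatives of those of the
single matrix $\Phi$. In Sec.~4.1 of \cite{Z17} the $w^{(ij)}$ are regarded as
independent. Their dependence can also be seen directly: differentiation of
their spectral representation gives
$\partial_{x_m}w^{(00)}=w^{(m0)}-w^{(0m)}$ in the notation of that paper.

\section{Solution space}
\label{S4}

In this section we fix a frame and assume that different pairs
$\{\alpha,\beta\}$ have different velocities.

\subsection{Explicit solution of Cauchy problem}

Consider solutions on a strip $T_1<t<T_2$, $x\in\R^d$, containing $t=0$. We call
a solution of (\ref{full}) {\it localized} if it is smooth and, for each $t$,
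\[
V(t,x)\to\diag(-I,0)\quad\mbox{as }|x|\to\infty .
\]
In the normalization of \cite{Z17} this means that all fields tend to zero. Let
$\cC$ be the class of smooth functions on $\R^d$ which tend to zero at infinity
together with all their derivatives.

To prescribe the amplitudes $v^{(00)}_{\alpha\beta}$ we need a known algebraic
fact. Its proof is the determinant maximization used in matrix completion
\cite{GJSW}; the real symmetric case is stated in \cite{LLDD}. We include the
argument for completeness. Let $\mathcal H$ be the real space of Hermitian
$N\times N$ matrices with zero diagonal, and let $\mathcal E$ be the set of
positive definite matrices in $I+\mathcal H$.

\begin{lemma}\label{L2}
For each $u\in\mathcal H$ there is exactly one $\Phi=\cP(u)\in\mathcal E$ such
that $-(\Phi^{-1})_{\alpha\beta}=u_{\alpha\beta}$ for all $\alpha\ne\beta$. The
map $\cP:\mathcal H\to\mathcal E$ is a diffeomorphism, and $\cP(0)=I$.
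\end{lemma}

\begin{proof}
The set $\mathcal E$ is bounded, convex and open in $I+\mathcal H$. The function
$\ln\det\Phi+\tr(u\Phi)$ tends to $-\infty$ at its boundary. Its second
derivative in a nonzero direction $h\in\mathcal H$ is
$-\tr(\Phi^{-1}h\Phi^{-1}h)<0$. So it has exactly one critical point, which
depends smoothly on $u$ by the implicit function theorem. The condition for a
critical point, $\tr((\Phi^{-1}+u)h)=0$ for all $h\in\mathcal H$, is the required
equation. The inverse map $\Phi\mapsto u$ is clearly smooth.
\end{proof}

Given smooth functions $f_{\alpha\beta}(x)$, $\alpha\ne\beta$, define
\begin{equation}\label{sol}
V=S(W),\quad
w^{(ij)}_{\alpha\beta}=M^{(i)}_{\alpha\beta}M^{(j)}_{\beta\alpha}
f_{\alpha\beta}(x-c_{\alpha\beta}t),\quad
w^{(ij)}_{\alpha\alpha}=\delta_{i0}\delta_{j0}.
\end{equation}

\begin{theorem}\label{T3}
(a) For arbitrary smooth $f_{\alpha\beta}$, formula (\ref{sol}) solves
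(\ref{full}), and hence (\ref{main}), wherever $\det\Phi\ne0$. Every localized
solution of (\ref{full}) has this form on its whole strip.

(b) Let $u:\R^d\to\mathcal H$ be any function with elements in $\cC$. Then
(\ref{full}) has exactly one maximal localized Hermitian solution with
\[
v^{(00)}_{\alpha\beta}(0,x)=u_{\alpha\beta}(x),\qquad\alpha\ne\beta .
\]
It is given by (\ref{sol}) with $f_{\alpha\beta}(x)=\cP(u(x))_{\alpha\beta}$.

(c) The interval of existence of this solution is the largest interval
$(T_-,T_+)\ni0$ on which $\det\Phi$ has no zeros. If $T_\pm$ is finite, then
$\max_{\alpha\ne\beta}|v^{(00)}_{\alpha\beta}(t,x_*)|\to\infty$ as $t\to T_\pm$
at some point $x_*$.
\end{theorem}

\begin{proof}
(a) The first statement follows from Theorem~\ref{T2}. Let $V$ be a localized
solution. For $\xi=e_{12}-e_{13}$, the operator
$\partial_\xi=(c_{12}-c_{13})\cdot\nabla$ is a nonzero space derivative. The
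$(00)$-block of (\ref{full}) reads
\[
\partial_\xi v^{(00)}=-\Big(\sum_kv^{(0k)}Y^{(k)}\Big)v^{(00)}
-v^{(00)}\Big(\sum_kY^{(k)}v^{(k0)}\Big).
\]
By Liouville's formula, $\det v^{(00)}$ satisfies a homogeneous linear ODE along
each line in this direction. It tends to $(-1)^N$ at infinity, so it vanishes
nowhere. Therefore $V=S(W)$ on the whole strip, Theorem~\ref{T2} applies, and
$W\to\diag(I,0)$ as $|x|\to\infty$.

Take $\xi=e_{\alpha\beta}-e_{\alpha\gamma}\in K_\alpha$ in (\ref{lin2}), with
$\alpha,\beta,\gamma$ distinct. We see that $w^{(ij)}_{\alpha\alpha}$ is constant
along a nonzero space direction. Hence it equals its limit
$\delta_{i0}\delta_{j0}$. Now (\ref{lin1}) gives (\ref{sol}) with
$f_{\alpha\beta}=\Phi_{\alpha\beta}(0,\cdot)$.

(b) For a localized Hermitian solution, $\Phi(0,x)$ is Hermitian, invertible and
continuous, and it tends to $I$. So it is positive definite for all $x$. It has
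unit diagonal by (a), and Lemma~\ref{L2} forces $\Phi(0,x)=\cP(u(x))$. This
proves uniqueness.

Conversely, the functions $f_{\alpha\beta}=\cP(u)_{\alpha\beta}$ belong to $\cC$.
The matrix $W$ in (\ref{sol}) is Hermitian, because the operators $M$ are real
and $c_{\alpha\beta}=c_{\beta\alpha}$. Also $W\to\diag(I,0)$ as $|x|\to\infty$,
uniformly on bounded time intervals. Hence the set of times at which $\det\Phi$
has a zero is closed, and it does not contain $t=0$. So (\ref{sol}) is a
localized solution on $(T_-,T_+)$.

(c) By (a), the solution cannot be continued to a time at which $\det\Phi$ has a
zero. If $T_\pm$ is finite, then $\det\Phi(T_\pm,x_*)=0$ for some $x_*$, and
$\|G(t,x_*)\|\to\infty$. Since $\Phi$ is bounded and
$G_{\alpha\alpha}=1-\sum_{\beta\ne\alpha}\Phi_{\alpha\beta}G_{\beta\alpha}$, the
off-diagonal part of $G=-v^{(00)}$ tends to infinity as well.
\end{proof}

Thus there is one free amplitude for each wave, just as in eq.~(\ref{Nw}). The
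other fields can be eliminated. For a function $u(t,x)$ with values in
$\mathcal H$, put
\[
b^{(k)}_{\gamma\beta}=\sum_{\delta\ne\gamma}
\big(M^{(k)}_{\gamma\delta}\cP(u)_{\gamma\delta}\big)
\big(\cP(u)^{-1}\big)_{\delta\beta}.
\]
These are local functions of $u$ and $\nabla u$, linear in $\nabla u$.

\begin{corollary}\label{C1}
The determined quasilinear system
\begin{equation}\label{one}
L_{\alpha\beta}u_{\alpha\beta}+\sum_{k=1}^D\sum_{\gamma\ne\alpha,\beta}
a^{(k)}_{\alpha\gamma\beta}\Big(\overline{b^{(k)}_{\gamma\alpha}}\,
u_{\gamma\beta}+u_{\alpha\gamma}b^{(k)}_{\gamma\beta}\Big)=0,\qquad
\alpha\ne\beta,
\end{equation}
with no supplemented relations, is equivalent to the transport equations
$L_{\alpha\beta}\cP(u)_{\alpha\beta}=0$.
\end{corollary}

\begin{proof}
Both systems have the form $u_t=F(u,\nabla u)$; for the second one this follows
from Lemma~\ref{L2}. By Theorem~\ref{T2}, every local solution of the second
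system satisfies (\ref{main}) with $i=j=0$, $v^{(k0)}=b^{(k)}$ and
$v^{(0k)}=(b^{(k)})^+$, which is (\ref{one}). For such solutions, $u$ and
$\nabla u$ take arbitrary values at a given point. Hence the two functions $F$
coincide.
\end{proof}

\subsection{Global solutions}

Let $f_{\alpha\beta}\in\cC$, not necessarily Hermitian. Denote by $\rho$ the
largest eigenvalue of the real symmetric matrix
\[
H_{\alpha\beta}=\tfrac12\sup_x
\big|f_{\alpha\beta}(x)+\overline{f_{\beta\alpha}(x)}\big|,\qquad
H_{\alpha\alpha}=0 .
\]

\begin{theorem}\label{T4}
(a) If $\rho<1$, then solution (\ref{sol}) is smooth and bounded on the whole
space-time, and $\|v^{(00)}\|\le(1-\rho)^{-1}$. For $\rho=1$ blow-up is possible.

(b) If solution (\ref{sol}) is global and all $f_{\alpha\beta}$ have compact
support, then for all sufficiently large $|t|$
\begin{equation}\label{as}
v^{(00)}_{\alpha\beta}(t,x)=
\frac{f_{\alpha\beta}}{1-f_{\alpha\beta}f_{\beta\alpha}}
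(x-c_{\alpha\beta}t),\qquad\alpha\ne\beta .
\end{equation}
So each packet leaves the interaction region with its incoming shape.
\end{theorem}

\begin{proof}
(a) The elements $\Phi_{\alpha\beta}$ and $\Phi_{\beta\alpha}$ move with the same
velocity. Hence, for any $z\in\mathbb C^N$,
\[
\mathrm{Re}\,(z^+\Phi z)\ge|z|^2-\sum_{\alpha,\beta}
H_{\alpha\beta}|z_\alpha||z_\beta|\ge(1-\rho)|z|^2 .
\]
This gives $\|G\|\le(1-\rho)^{-1}$, and the blocks $B,C,E$ are bounded. An
example with $\rho=1$ is given in Sec.~\ref{S44}.

(b) For large $|t|$, the supports belonging to different pairs are disjoint. At
each point, $\Phi$ then differs from $I$ in at most one $2\times2$ principal
submatrix. Inverting this submatrix gives (\ref{as}).
\end{proof}

Part (a) puts no bound on the derivatives of $f$ or on its anti-Hermitian part.

\subsection{Maximality of linearizable class}

Can another substitution linearize system (\ref{main}) on a larger set of data?
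We show that three-wave resonances prevent this. Testing integrability on
resonances is the idea of Zakharov and Schulman \cite{ZSch}; we apply it in the
physical space.

A {\it free wave} is a smooth block matrix $\Omega=(\omega^{(ij)})$ on the whole
space-time with $L_{\alpha\beta}\omega^{(ij)}_{\alpha\beta}=0$ for
$\alpha\ne\beta$. It is {\it polarized} if
\[
\omega^{(ij)}_{\alpha\beta}
=M^{(i)}_{\alpha\beta}M^{(j)}_{\beta\alpha}\omega^{(00)}_{\alpha\beta},
\qquad\alpha\ne\beta .
\]
An {\it elementary packet} on the pair $\{\alpha,\gamma\}$ is a polarized
Hermitian free wave which has compact support in $x$, and whose only nonzero
elements have the lower indices $\alpha\gamma$ or $\gamma\alpha$.

A {\it local near-identity substitution} $\cF[\Omega]$ is a smooth function of
$t$, $x$, $\Omega$, $\overline\Omega$ and finitely many of their derivatives,
defined near $\Omega=0$, whose off-diagonal elements satisfy
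\begin{equation}\label{F}
\cF[\varepsilon\Omega]=\varepsilon\Omega+\varepsilon^2\cF_2[\Omega,\Omega]
+O(\varepsilon^3).
\end{equation}
Here $\cF_2$ is a symmetric real-bilinear differential expression. We say that
$\cF$ {\it linearizes} (\ref{main}) on a real linear space $\cT$ of free waves
if, for each $\Omega\in\cT$, the matrix $V=\cF[\Omega]$ solves (\ref{main})
wherever it is defined. By Theorem~\ref{T2}, the substitution
$S(\diag(I,0)+\Omega)$ does so on all polarized free waves with
$\omega^{(ij)}_{\alpha\alpha}=0$.

\begin{theorem}\label{T5}
(a) No local near-identity substitution linearizes (\ref{main}) on the space of
all free waves, or on the space of all Hermitian free waves.

(b) Suppose that each $K_\beta$ is spanned by the vectors $e_{\alpha\beta}$,
$\alpha\ne\beta$. Let $\cT$ contain all elementary packets. If some local
near-identity substitution linearizes (\ref{main}) on $\cT$, then every wave in
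$\cT$ is polarized.
\end{theorem}

\begin{proof}
Let $\cF$ linearize (\ref{main}) on a space $\cT$ containing the elementary
packets. Fix distinct $\alpha,\beta,\gamma$ and put $J=J_{e_{\alpha\beta}}$. The
terms of order $\varepsilon^2$ in (\ref{main}) give
\[
L_{\alpha\beta}\cF_2[\Omega,\Omega]^{(ij)}_{\alpha\beta}
+(\Omega J\Omega)^{(ij)}_{\alpha\beta}=0,\qquad\Omega\in\cT .
\]
Since $\cT$ is linear, for all $\Omega,\Omega'\in\cT$ we have
\begin{equation}\label{pol}
2L_{\alpha\beta}\cF_2[\Omega',\Omega]^{(ij)}_{\alpha\beta}
+(\Omega'J\Omega+\Omega J\Omega')^{(ij)}_{\alpha\beta}=0 .
\end{equation}
Let $\Omega'$ be the elementary packet on $\{\alpha,\gamma\}$ whose $(00)$-block
has the $\alpha\gamma$-element $g=g_0(x-c_{\alpha\gamma}t)$, where $g_0$ is any
smooth function with compact support. The term $\Omega J\Omega'$ drops out of
(\ref{pol}), because the columns of $\Omega'$ with the index $\beta$ are zero.

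By (\ref{LM}), and by the same formula with $\alpha$ and $\beta$ exchanged,
\[
L_{\alpha\beta}\omega^{(0j)}_{\gamma\beta}
=\sum_ka^{(k)}_{\alpha\gamma\beta}M^{(k)}_{\gamma\beta}
\omega^{(0j)}_{\gamma\beta},\qquad
L_{\alpha\beta}g=\sum_ka^{(k)}_{\alpha\gamma\beta}M^{(k)}_{\gamma\alpha}g .
\]
Therefore
\[
(\Omega'J\Omega)^{(0j)}_{\alpha\beta}
=(L_{\alpha\beta}g)\,\omega^{(0j)}_{\gamma\beta}
+g\sum_ka^{(k)}_{\alpha\gamma\beta}\omega^{(kj)}_{\gamma\beta}
=L_{\alpha\beta}\big(g\,\omega^{(0j)}_{\gamma\beta}\big)+gh,
\]
where
\[
h=\sum_ka^{(k)}_{\alpha\gamma\beta}\Big(\omega^{(kj)}_{\gamma\beta}
-M^{(k)}_{\gamma\beta}\omega^{(0j)}_{\gamma\beta}\Big).
\]
Integrate (\ref{pol}) with $i=0$ along a line $x=x_0+c_{\alpha\beta}t$. Since
$c_{\alpha\beta}\ne c_{\alpha\gamma}$, the packet $\Omega'$ and all its
derivatives vanish on this line for large $|t|$. So does
$\cF_2[\Omega',\Omega]$, by locality. The total derivatives integrate to zero,
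and we are left with
\[
\int_{-\infty}^{\infty}g_0\big(x_0+(c_{\alpha\beta}-c_{\alpha\gamma})t\big)\,
h(t,x_0+c_{\alpha\beta}t)\,dt=0 .
\]
The first factor is an arbitrary test function of $t$, and $x_0$ is arbitrary.
Hence $h=0$. The same computation applies to the $(\beta,\alpha)$-element with
$j=0$, where only $\Omega J\Omega'$ survives and $g$ is replaced by $\bar g$.
Thus every $\Omega\in\cT$ satisfies
\begin{equation}\label{null}
\begin{aligned}
\sum_ka^{(k)}_{\alpha\gamma\beta}\Big(\omega^{(kj)}_{\gamma\beta}
-M^{(k)}_{\gamma\beta}\omega^{(0j)}_{\gamma\beta}\Big)&=0,\\
\sum_ka^{(k)}_{\alpha\gamma\beta}\Big(\omega^{(ik)}_{\beta\gamma}
-M^{(k)}_{\gamma\beta}\omega^{(i0)}_{\beta\gamma}\Big)&=0 .
\end{aligned}
\end{equation}

(a) By (\ref{LM}), $a^{(k)}_{\alpha\gamma\beta}\ne0$ for some $k$. A nonzero
Hermitian free wave whose only nonzero elements are
$\omega^{(k0)}_{\gamma\beta}$ and $\omega^{(0k)}_{\beta\gamma}$ violates
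(\ref{null}).

(b) The map $y_\gamma$ sends $K_\beta$ onto $\R^D$, because
$e^{(k)}_{\gamma\beta}\in K_\beta$. By the hypothesis and (\ref{coef}), the
vectors $(a^{(k)}_{\alpha\gamma\beta})_{k=1}^D$, $\alpha\ne\beta,\gamma$, span
$\R^D$. Hence each bracket in (\ref{null}) vanishes. This holds for all
$\gamma\ne\beta$, so $\Omega$ is polarized.
\end{proof}

The hypothesis of (b) holds by construction for the frames of Theorem~\ref{T1}
with $D=N-2$, including example (\ref{ex}). It is a Zariski-open condition on the
subspaces $K_\alpha$, and it can be satisfied for $D=2$, $N=4$. Applying this to
each set of four indices, we see that it also holds for the five-dimensional
system of \cite{Z17} with $N\ge4$ and generic coefficients.

\subsection{Particular solutions}
\label{S44}

Let $\varphi$ be a smooth function with compact support such that
$0\le\varphi\le1$, and $\varphi(x)=1$ exactly when $x=0$. In (\ref{sol}) take
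\[
f_{\alpha\beta}=-\kappa\varphi,\qquad 0<\kappa\le\frac1{N-1}.
\]
The solution is Hermitian, and $\rho=(N-1)\kappa$. We have $\Phi=I-\kappa\Theta$,
where $\Theta_{\alpha\beta}=\varphi(x-c_{\alpha\beta}t)$ and
$\Theta_{\alpha\alpha}=0$.

For $\kappa<1/(N-1)$ the solution is global, and
$v^{(00)}=-\sum_{n\ge0}\kappa^n\Theta^n$. The elements of $\Theta^n$ are
nonnegative and take their largest values at $t=0$, $x=0$, where all off-diagonal
elements of $\Theta$ equal 1. Inverting $\Phi$ at this point, we find
\[
\max_{t,x}|v^{(00)}_{\alpha\beta}|
=\frac{\kappa}{(1+\kappa)\big(1-(N-1)\kappa\big)},\qquad\alpha\ne\beta .
\]
By (\ref{as}), the incoming and outgoing packets have the height
$\kappa/(1-\kappa^2)$. So the collision amplifies each wave by the factor
\[
\frac{1-\kappa}{1-(N-1)\kappa},
\]
which becomes arbitrarily large as $\kappa\to1/(N-1)$. A relation to rogue waves
was suggested in \cite{Z17} on the basis of quasi-periodic arrays of peaks. The
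amplification found here is confined to a bounded region of space-time, and it
occurs in any dimension.

For $\kappa=1/(N-1)$ we have $\rho=1$, and $\Phi(0,0)$ annihilates the vector
$(1,\dots,1)^T$. At any other point of the space-time some off-diagonal element
of $\Theta$ is less than 1. The spectral radius of $\kappa\Theta$ is then less
than 1 by the Perron--Frobenius theorem. Hence the solution is smooth and
localized for $t<0$ and blows up at the single point $t=0$, $x=0$. After a shift
of time, this is the example required in Theorem~\ref{T4}(a).

\section{Conclusions}
\label{S5}

We have constructed linearizable $n$-wave type systems for arbitrary dimension,
matrix size and group velocities, including the case of $3+1$ dimensions. For
pairwise different velocities, their complete integrability holds in a precise
sense. Formula (\ref{sol}) gives every localized solution of the complete system
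(\ref{full}), and the Hermitian wave amplitudes are free Cauchy data. The same
dynamics is described without constraints by the single-field system
(\ref{one}).

The supplemented relations are essential for the quadratic system (\ref{main}).
They impose the polarization under which two colliding packets produce no third
one, and in the nondegenerate case no weaker condition suffices.
Theorem~\ref{T5} concerns only local near-identity substitutions. It does not
exclude that special cases of (\ref{main}) without the relations are integrable
by a nonlocal method such as ISTM. We also do not claim that the value of $D$ in
Theorem~\ref{T1} is the least possible.

\end{document}
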